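# Almost-monochromatic sets beyond the lattice, and the bold bouquet conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl, Hubai and Pálvölgyi determined which pointed subsets of $\mathbb Z^d$ have an almost-monochromatic similar copy in every finite colouring of $\mathbb R^d$ without an infinite monochromatic arithmetic progression. We extend their classification to all finite subsets of the line, all three-point sets, all algebraic planar sets, and all algebraic sets in higher dimensions outside an explicit degenerate family. The answer depends on the Galois conjugates of the set. We also prove their bold bouquet conjecture in full, together with its analogue in every higher dimension.

## 1. Introduction

Let $S\subset\mathbb R^d$ be finite with $|S|\ge3$, let $s_0\in S$, and put
$$T=\{s-s_0:s\in S\setminus\{s_0\}\},\qquad \mathcal G=\{cU:c>0,\ U\in O_d(\mathbb R)\}.$$
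The pair $(S,s_0)$ is *almost-monochromatic* if $S\setminus\{s_0\}$ is monochromatic but $S$ is not. Call a colouring of $\mathbb R^d$ *admissible* if it has no almost-monochromatic similar copy of $(S,s_0)$. Equivalently, whenever $g\in\mathcal G$ and $x+gT$ is monochromatic, $x$ has that colour too.

A colouring is *AP-free* if it has no monochromatic set $x+\mathbb Nv$ with $v\ne0$. Call $(S,s_0)$ *avoidable* if some finite colouring is both admissible and AP-free.

A *bouquet* in $\mathbb R^d$ is a finite family of $(d-1)$-spheres through a marked point $O$. It is *bold* if some colour other than that of $O$ occurs on every sphere. No regularity is assumed of any colouring.

### Previous results

Frankl, Hubai and Pálvölgyi [FHP] asked for a characterisation of the avoidable pairs. Their main theorem is:

> If $S\subset\mathbb Z^d$, then $(S,s_0)$ is avoidable if and only if $|S|\ge4$ and $0\in\operatorname{conv}T$.

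Their construction for the "if" direction works for all real $S$. For $S\subset\mathbb Z^d$ with $0\notin\operatorname{conv}T$, they showed that every finite admissible colouring contains a monochromatic similar copy of $\mathbb Z^d$.

They also conjectured that every non-constant finite colouring of the plane contains a bold congruent copy of every bouquet of unit circles. They proved this under three simultaneous assumptions: the colouring has no monochromatic unit distance; $O$ and the centres lie in a "rotatable" lattice; and $O$ is outside the convex hull of the centres.

To my knowledge these are still the best results on both questions.

### New results

Write $\xi\cdot\eta=\sum_j\xi_j\eta_j$ for the bilinear product on $\mathbb C^d$. Put
$$\mathcal N=\{\xi\in\mathbb C^d:\xi\cdot\xi=0\}\quad(d\ge2),\qquad\quad \mathcal N=\mathbb C\quad(d=1).$$
Call $T$ **enclosing** if some field automorphism $\sigma$ of $\mathbb C$, applied coordinatewise, satisfies
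$$0\in\operatorname{conv}\{\xi\cdot\sigma(t):t\in T\}\subset\mathbb C\qquad\text{for every }\xi\in\mathcal N.$$
For $d=1$ this says $0\in\operatorname{conv}\sigma(T)$. For $d=2$, viewing $T$ as a subset of $\mathbb C$, it says that $0$ lies in both $\operatorname{conv}\sigma(T)$ and $\operatorname{conv}\sigma(\overline T)$. If $T$ is *algebraic*, meaning that its coordinates are algebraic numbers, there are only finitely many conjugates to check.

Call $T$ **split** if $d\ge3$ and $T$ lies in the union of two distinct parallel $(d-2)$-flats and meets both. Every split set lies in a hyperplane.

**Theorem 1.**

**(a)** If $|S|=3$, then $(S,s_0)$ is not avoidable.

**(b)** Let $|S|\ge4$. If $T$ is enclosing and not split, or if $0\in\operatorname{conv}T$, then $(S,s_0)$ is avoidable.

**(c)** If $T$ is algebraic or $d=1$, the following are equivalent:

- (i) $T$ is not enclosing;
- (ii) every finite admissible colouring contains a monochromatic homothetic copy of $\mathbb Z^d$;
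- (iii) every finite admissible colouring contains a monochromatic set $x+\mathbb Zv$ with $v\neq0$.

The following is immediate.

**Corollary 2.** Suppose that $d=1$, or that $d=2$ and $T$ is algebraic, or that $d\ge3$ and $T$ is algebraic and not split. Then
$$(S,s_0)\text{ is avoidable}\iff |S|\ge4\text{ and }T\text{ is enclosing}.$$

Every real vector is the real part of an element of $\mathcal N$. Hence a rational $T$ is enclosing exactly when $0\in\operatorname{conv}T$, and Theorem 1 contains the main theorem of [FHP].

Outside the lattice, their criterion fails. With $s_0=0$, the set $\{0,1,\sqrt2,2\}$ is avoidable although $s_0$ is extreme, whereas $\{0,1,2,2+\sqrt2\}$ is not avoidable. As another example, a regular polygon with a marked vertex is never avoidable, since automorphisms permute the $n$th roots of unity.

**Theorem 3.** Let $\mathcal B$ be a bouquet in $\mathbb R^d$, $d\ge2$. If $d=2$, assume that its circles have equal radii. Then every non-constant finite colouring of $\mathbb R^d$ contains a bold congruent copy of $\mathcal B$. In particular, the bouquet conjecture of [FHP] is true.

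Theorem 1 uses only classical tools. Theorem 3 uses one recent result, the rigidity theorem from OpenAI's preprint proving that the plane is not five-colourable [O]. That theorem concerns algebraic points only. In Section 5 we state it and extend its conclusion to all real distances.

## 2. Three points: proof of Theorem 1(a)

Fix an admissible $k$-colouring. If $d\geq2$, restrict it to a plane containing $S$ and identify that plane with $\mathbb C$. Write $s_0=(1-\lambda)s_1+\lambda s_2$, where $\lambda\ne0,1$. Each colour class is closed under
$$(a,b)\mapsto(1-\lambda)a+\lambda b.$$
Such sets, and the Bernstein-type expansion used below, are studied in [FGH].

Label each positive integer by its colour and its residue modulo $k!$. Beyond some point, every label that occurs does so infinitely often. Among $k+1$ consecutive integers beyond that point, two, say $a<b$, have the same colour, and $b-a$ divides $k!$. The change of coordinate $z\mapsto(z-a)/(b-a)$ preserves the operation above. After this change, some colour class $A$ contains $0$, $1$ and arbitrarily large integers.

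By induction on $N$, for any elements $a_w\in A$ indexed by $w\in\{0,1\}^N$,
$$\sum_w\lambda^{|w|}(1-\lambda)^{N-|w|}a_w\in A,\tag{1}$$
where $|w|$ is the number of ones in $w$.

Fix an integer $m\ge1$. Choose an integer $M\in A$ with $M\ge2m$, and put $N=2M$. For $1\le j\le N-1$ write
$$m\binom{N-2}{j-1}=qM+r,\qquad 0\le r<M.$$
Then $q\le\frac12\binom Nj$ and $r<N/2\le\frac12\binom Nj$. We can therefore choose the $\binom Nj$ elements $a_w$ with $|w|=j$ from $\{0,1,M\}$ so that their sum is $m\binom{N-2}{j-1}$. Take $a_w=0$ when $|w|\in\{0,N\}$.

By the binomial theorem, the sum in (1) equals $m\lambda(1-\lambda)$. Since $m$ was arbitrary, $A$ contains an infinite arithmetic progression. ∎

## 3. Forcing a lattice

We prove (i)⇒(ii) in Theorem 1(c). The implication (ii)⇒(iii) is trivial. The idea is to run the growing-ball argument of [FHP] in the Minkowski embedding of a number field.

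Assume that $T$ is not enclosing. If $d=1$, rescale so that $1\in T$. Any transcendental $t\in T$ could be sent to $-\pi$ by an automorphism of $\mathbb C$, making $T$ enclosing. So in all cases $T\subset F^d$ for a number field $F\subset\mathbb R$.

Let $\sigma_j:F\to F_j$, $1\le j\le r$, be the real embeddings together with one embedding from each complex conjugate pair. Here $F_j$ is $\mathbb R$ or $\mathbb C$ accordingly. Under these embeddings $F$ is dense in $\prod_jF_j$, and its ring of integers $\mathcal O$ is a lattice. Thus we may regard $\Lambda=\mathcal O^d$ both as a subset of $\mathbb R^d$ and as a lattice in the real vector space $W=\prod_jF_j^d$.

**Lemma 4.** For every nonzero real linear functional $\ell$ on $W$, there is $g\in\mathcal G$ with $gT\subset\Lambda$ and $\ell(gt)>0$ for all $t\in T$.

*Proof.* For $x\in F^d$ write
$$\ell(x)=\sum_j\operatorname{Re}\big(\eta_j\cdot\sigma_j(x)\big),\qquad\eta_j\in F_j^d.$$
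We may assume $\eta_1\ne0$. Consider the open set
$$P=\{\xi\in F_1^d:\operatorname{Re}(\xi\cdot\sigma_1(t))>0\text{ for all }t\in T\}.$$
The embedding $\sigma_1$ extends to an automorphism of $\mathbb C$. Since $T$ is not enclosing, some $\xi\in\mathcal N$ has $0\notin\operatorname{conv}(\xi\cdot\sigma_1(T))$. After multiplying $\xi$ by a complex scalar, all the numbers $\xi\cdot\sigma_1(t)$ have positive real part. Thus $P$ meets $\mathcal N$ if $F_1=\mathbb C$, and $P$ contains $\operatorname{Re}\xi$ if $F_1=\mathbb R$.

We claim that there are $c\in F_1^\times$ and $U\in O_d(F_1)$ with
$$cU^{\mathsf T}\eta_1\in P.\tag{2}$$
If $d=1$ or $F_1=\mathbb R$, this follows from transitivity on nonzero vectors. Otherwise, Witt's theorem shows that $\mathbb C^\times O_d(\mathbb C)$ has exactly two orbits on nonzero vectors, namely $\mathcal N\setminus\{0\}$ and $\mathbb C^d\setminus\mathcal N$. The set $P$ meets the first. Being open, it also meets the second. This proves (2).

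By the Cartan–Dieudonné theorem, $U$ is a product of reflections $x\mapsto x-2\frac{x\cdot v}{v\cdot v}v$. Approximating the vectors $v$ by elements of $\sigma_1(F)^d$, we may assume in (2) that $U=\sigma_1(U_0)$ with $U_0\in O_d(F)$.

Now choose $b\in F^\times$ with $\sigma_1(b)$ close to $c$ and $\sigma_j(b)$ close to $0$ for $j>1$. Then $g=bU_0\in\mathcal G$, and each $\ell(gt)$ is close to $\operatorname{Re}(cU^{\mathsf T}\eta_1\cdot\sigma_1(t))>0$. Finally, multiply $g$ by a positive integer to obtain $gT\subset\Lambda$. ∎

Fix a Euclidean inner product on $W$. By Lemma 4 and compactness of the unit sphere, there are $g_1,\dots,g_m\in\mathcal G$ with $g_iT\subset\Lambda$, and $\delta>0$, with the following property. For every $x\in W$, some $i$ satisfies
$$\langle x,g_it\rangle\le-\delta\|x\|\qquad\text{for all }t\in T.$$
Put $M=\max_{i,t}\|g_it\|$ and $R=M^2/(2\delta)$. If $\|x\|>R$, then for this $i$,
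$$\|x+g_it\|^2\le\|x\|^2-2\delta\|x\|+M^2<\|x\|^2\qquad(t\in T).\tag{3}$$

Gallai's theorem states that every finite colouring of $\mathbb R^d$ contains a monochromatic positive homothetic copy of every finite set. Apply it to a finite admissible colouring and the finite set $\{x\in\Lambda:\|x\|\le R\}\subset\mathbb R^d$. After composing the colouring with a homothety, we may assume that this set is blue.

Suppose $\Lambda$ has a non-blue point, and take one, $x$, of least norm. By (3), some $x+g_iT$ is blue, contradicting admissibility. Hence all of $\Lambda\supset\mathbb Z^d$ is blue. ∎

## 4. Constructing colourings

We prove (iii)⇒(i) in Theorem 1(c), and then Theorem 1(b). The idea of pulling a colouring back by an automorphism of $\mathbb C$ comes from an example of the MathOverflow user fedja, reported in [FHP].

Suppose that $T$ is enclosing, as witnessed by $\sigma$. Choose a basis $\xi_1,\dots,\xi_d$ of $\mathbb C^d$ contained in $\mathcal N$, and put
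$$f_j(x)=\xi_j\cdot\sigma(x)\qquad(x\in\mathbb R^d).$$
These maps are additive, and their only common zero is $0$. For $g\in\mathcal G$ the matrix $\sigma(g)\sigma(g)^{\mathsf T}$ is scalar, so $\xi'=\sigma(g)^{\mathsf T}\xi_j\in\mathcal N$. We have
$$f_j(x+gt)=f_j(x)+\xi'\cdot\sigma(t),\qquad\text{and hence}\qquad f_j(x)\in\operatorname{conv}f_j(x+gT).\tag{4}$$

Colour $x$ by the signs of the $2d$ numbers $\operatorname{Re}f_j(x)$ and $\operatorname{Im}f_j(x)$. This finite colouring is admissible by (4). Along any $x+\mathbb Zv$ with $v\ne0$, one of these numbers changes sign. This completes the proof of Theorem 1(c).

For one-sided progressions we use a variant of the shell colouring in [FHP].

**Lemma 5.** For $D\ge1$ and $0<\varepsilon<1/2$, there is a finite AP-free colouring of $\mathbb R^D$ in which every finite monochromatic set $Y$ satisfies one of the following:

1. $\operatorname{conv}Y$ is monochromatic.
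2. For some nonzero $y\in Y$, the two open balls of radius $\varepsilon|y|$ centred at $0$ and $y$ cover $Y$, and both meet $Y$.

*Proof.* Let $Q=[-1,1)^D$. The shells $2^j(2Q\setminus Q)$, $j\in\mathbb Z$, partition $\mathbb R^D\setminus\{0\}$. Cut $2Q\setminus Q$ into finitely many half-open cubes $Z$ of diameter less than $\varepsilon$. Choose $p\ge2$ with $2^{1-p}\sqrt D<\varepsilon$. Give the cell $2^jZ$ the colour $(Z,\,j\bmod p)$, and give $0$ its own colour.

An infinite arithmetic progression meets every shell with $j$ sufficiently large, so the colouring is AP-free.

If $Y=\{0\}$ or $Y$ lies in one cell, the first alternative holds. Otherwise take $y\in Y\cap2^jZ$ with $j$ maximal. Then $|y|\ge2^j$. The points of $Y$ in this cell are within distance less than $\varepsilon|y|$ of $y$. The others have norm at most $2^{j-p+1}\sqrt D<\varepsilon|y|$. ∎

**Proof of Theorem 1(b).** Here $|T|\ge3$.

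If $0\in\operatorname{conv}T$, use Lemma 5 with $D=d$. A set of at least three points satisfying the second alternative has two nonzero distances with ratio below $2\varepsilon/(1-\varepsilon)$. For small $\varepsilon$ this excludes all similar copies of $T$, so the colouring is admissible.

Now let $T$ be enclosing and not split. Let $\mathcal L\subset\mathbb C^T$ be the set of functions
$$t\mapsto c+\xi\cdot\sigma(t),\qquad c\in\mathbb C,\ \xi\in\mathcal N.$$
It is invariant under multiplication by complex scalars.

*Claim. The closure of $\mathcal L$ contains no non-constant function $e:T\to\{0,1\}$.*

For $d=1$, $\mathcal L$ is a linear space whose members are constant or injective, so the claim holds.

Let $d\ge2$ and suppose that such an $e$ exists. It belongs to the linear space of all functions $c+\xi\cdot\sigma(t)$ with $\xi\in\mathbb C^d$. Applying $\sigma^{-1}$ and taking real parts gives
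$$e(t)=b+a\cdot t,\qquad b\in\mathbb R,\ a\in\mathbb R^d\setminus\{0\}.$$
If $T$ lay in a hyperplane, it would therefore lie in two parallel $(d-2)$-flats and meet both. Then $T$ would be split if $d\ge3$, and would have only two points if $d=2$. So $T$ affinely spans $\mathbb R^d$, and $\sigma(T)$ affinely spans $\mathbb C^d$.

It follows that the linear map taking $(c,\xi)$ to the function $c+\xi\cdot\sigma(t)$ is injective, so $\mathcal L$ is closed. Since $e(t)=\sigma(b)+\sigma(a)\cdot\sigma(t)$, we get $\sigma(a)\in\mathcal N$. But $\sigma(a)\cdot\sigma(a)=\sigma(|a|^2)\ne0$. This proves the claim.

Choose $\varepsilon\in(0,1/2)$ smaller than the sup-distance from $\mathcal L$ to each of these finitely many functions $e$. Let $\psi$ be the colouring of $\mathbb C=\mathbb R^2$ given by Lemma 5, and colour $x\in\mathbb R^d$ by
$$\big(\psi(f_1(x)),\dots,\psi(f_d(x))\big).$$
This colouring is AP-free, because any progression is mapped by some $f_j$ to a progression with nonzero difference.

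Suppose that $x+gT$ is monochromatic, and put $Y=f_j(x+gT)$. If the second alternative of Lemma 5 held, the function $t\mapsto f_j(x+gt)/y$ would be within $\varepsilon$ of a non-constant $\{0,1\}$-valued function. By (4) it belongs to $\mathcal L$, a contradiction. So $\operatorname{conv}Y$ is monochromatic, and by (4) it contains $f_j(x)$. This holds for every $j$, so the colouring is admissible. ∎

**Remark.** If only orientation-preserving copies are counted, the planar problem is solved for *all* finite $S\subset\mathbb C$. The pair is avoidable exactly when $|S|\ge4$ and $0\in\operatorname{conv}\sigma(T)$ for some $\sigma$. Indeed, the proofs for $d=1$ apply unchanged with ambient field $\mathbb C$ and $\mathcal G=\mathbb C^\times$.

## 5. Radial positive definite functions

Identify the plane with $\mathbb C$, with real inner product $\langle\cdot,\cdot\rangle$. Let $E$ be the field of complex algebraic numbers, and let $\widehat E$ be the compact dual of its discrete additive group. The group $K=\{u\in E:|u|=1\}$ acts on $\widehat E$ by $\chi\mapsto\chi(u\,\cdot)$. Let $\mathcal C\subset\widehat E$ be the subgroup of characters $a\mapsto e^{i\langle\xi,a\rangle}$, $\xi\in\mathbb R^2$. It is a countable union of compact sets, hence Borel.

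**Rigidity theorem** ([O, Theorem 2.3]). *Every $K$-invariant Borel probability measure on $\widehat E$ that gives $\mathcal C$ measure zero is Haar measure.*

The next proposition is classical for measurable functions (Crum [C]). Its analogue on $E$ follows directly from the rigidity theorem; see [HHL]. We need it at transcendental distances too, and Step 1 supplies the additional argument.

**Proposition 6.** Let $\phi:\mathbb C\to\mathbb C$ be positive definite and depend only on $|z|$. No measurability is assumed. Then
$$\phi(z)=\int_{\mathbb R^2}e^{i\langle\xi,z\rangle}\,d\mu(\xi)+c\,\mathbf 1_{\{0\}}(z)$$
for some finite positive Borel measure $\mu$ and some $c\ge0$.

*Proof.* Let $X$ be the compact dual of the discrete additive group $\mathbb C$. By Bochner's theorem, there is a unique finite positive Radon measure $\nu$ on $X$ with $\phi(z)=\int\chi(z)\,d\nu(\chi)$. By uniqueness, $\nu$ is invariant under $R_u:\chi\mapsto\chi(u\,\cdot)$ for every complex $u$ with $|u|=1$.

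Define continuous maps $\pi_z:X\to\widehat E$ by $\pi_z(\chi)(a)=\chi(az)$, and put
$$X_z=\pi_z^{-1}(\mathcal C),\qquad V_\chi=\{z\in\mathbb C:\chi\in X_z\}.$$
The group $\mathcal C$ is closed under precomposition with multiplication by elements of $E$. Hence each $V_\chi$ is an $E$-linear subspace of $\mathbb C$. Also $R_u^{-1}X_z=X_{uz}$, so $\nu(X_z)$ depends only on $|z|$.

*Step 1: if $|s|=1$, then $X_s=X_1$ up to a null set.*

This is clear for algebraic $s$, so let $s$ be transcendental. Fix $m\ge1$, and let $L$ be the $E$-vector space with basis $1,s,\dots,s^m$. For $a\in E$ put
$$z(a)=(s-\bar a)\sum_{j=0}^{m-1}a^js^j\in L.$$
Since $|s-\bar a|=|1-as|$, we have $|z(a)|=|1-a^ms^m|$. Therefore
$$\nu(X_1\cap X_{s^m})\le\nu(X_{1-a^ms^m})=\nu(X_{z(a)}).\tag{5}$$

Take $a_k=k+2^ki$. We claim that every proper subspace of $L$ contains $z(a_k)$ for only finitely many $k$. Indeed, if $\ell$ is a nonzero $E$-linear functional on $L$, then
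$$\ell(z(a))=\sum_{j=0}^{m-1}\ell(s^{j+1})a^j-\bar a\sum_{j=0}^{m-1}\ell(s^j)a^j.$$
This is a nonzero polynomial in $a,\bar a$, hence in $\operatorname{Re}a,\operatorname{Im}a$. A nonzero polynomial in two variables does not vanish at $(k,2^k)$ for large $k$, which proves the claim.

Apply the claim to $V_\chi\cap L$. It shows that the indicators of $X_{z(a_k)}$ converge pointwise to the indicator of $\{\chi:L\subset V_\chi\}$. By (5) and dominated convergence,
$$\nu(X_1\cap X_{s^m})\le\nu\{\chi:L\subset V_\chi\}\le\nu(X_1\cap X_{s^m}\cap X_s).$$
Thus $X_1\cap X_{s^m}\subset X_s$ up to a null set, for every $m\geq1$.

By Poincaré recurrence for $R_s$, almost every point of $X_1$ lies in some $X_{s^m}$ with $m\ge1$. Hence $X_1\subset X_s$ up to a null set. The two sets have equal measure, so Step 1 follows.

*Step 2: the part of $\nu$ on $X_1$ has a continuous Fourier transform.*

By Step 1, $\nu_1=\nu|_{X_1}$ is invariant under all the $R_u$. Put
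$$\phi_1(z)=\int\chi(z)\,d\nu_1,\qquad \Delta(z)=\Big(\int|\chi(z)-1|^2\,d\nu_1\Big)^{1/2}.$$
The function $\Delta$ is radial and subadditive. For $\chi\in X_1$ we have $\chi(1/k)\to1$, so $\Delta(1/k)\to0$. Every $z$ with $|z|\le2/k$ is a sum of two vectors of length $1/k$, and so satisfies $\Delta(z)\le2\Delta(1/k)$. Thus $\Delta(z)\to0$ as $z\to0$.

Since $|\phi_1(z+h)-\phi_1(z)|\le\nu(X)^{1/2}\Delta(h)$, the positive definite function $\phi_1$ is continuous. By Bochner's theorem on $\mathbb R^2$, we have $\phi_1(z)=\int e^{i\langle\xi,z\rangle}d\mu(\xi)$ for a finite positive measure $\mu$.

*Step 3: $\phi(z)=\phi_1(z)$ for $z\ne0$.*

The measure $(\pi_z)_*\nu_1$ has Fourier coefficients $\phi_1(az)$, $a\in E$. So does the image of $\mu$ under the map $\xi\mapsto(a\mapsto e^{i\langle\xi,az\rangle})$. These measures are therefore equal, and the second is carried by $\mathcal C$. Hence $\nu(X_1\setminus X_z)=0$.

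Apply this conclusion to the radial positive definite function $w\mapsto\phi(zw)$, with $1/z$ in place of $z$. Its representing measure is the image of $\nu$ under $\chi\mapsto\chi(z\,\cdot)$, so we obtain $\nu(X_z\setminus X_1)=0$.

Consequently the $K$-invariant measure $(\pi_z)_*(\nu-\nu_1)$ gives $\mathcal C$ measure zero. By the rigidity theorem it is a multiple of Haar measure. Its Fourier coefficient at $1$, which is $\phi(z)-\phi_1(z)$, therefore vanishes. Taking $c=\nu(X\setminus X_1)$ finishes the proof. ∎

## 6. Proof of Theorem 3

Place the marked point of $\mathcal B$ at $0$, and let $t_1,\dots,t_n\neq0$ be the centres of its spheres. Suppose that a finite colouring has no bold congruent copy of $\mathcal B$. This means:

> $(*)$ If a colour occurs on every sphere of a congruent copy of $\mathcal B$, then the marked point of that copy has this colour.

We must show that the colouring is constant. We first find monochromatic congruent copies of finite sets, then use one to obtain a monochromatic circle, and finally spread its colour everywhere.

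**Lemma 7.** Let $d=2$, with arbitrary radii allowed. If a finite colouring satisfies $(*)$, then every finite planar set has a monochromatic congruent copy.

*Proof.* Like [O], we use invariant averaging and the Fourier decay of circle measure. The group $G$ of maps $z\mapsto uz+b$, $|u|=1$, is solvable, hence amenable as a discrete group. Let $\mathbb E$ be a right-invariant mean on the bounded functions on $G$, and use the seminorm $\|F\|=(\mathbb E|F|^2)^{1/2}$.

For $B\subset\mathbb C$ and $z\in\mathbb C$, define the function $B^z$ on $G$ by $B^z(g)=\mathbf 1_B(g(z))$. By right invariance, $\mathbb E(B^zB^w)$ depends only on $|z-w|$. As a Gram kernel, it is positive definite. Proposition 6 therefore gives $\mu$ and $c$, depending on $B$, such that for distinct points $z_j$ and real $\alpha_j$,
$$\Big\|\sum_j\alpha_jB^{z_j}\Big\|^2=\int\Big|\sum_j\alpha_je^{i\langle\xi,z_j\rangle}\Big|^2d\mu(\xi)+c\sum_j\alpha_j^2.\tag{6}$$

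For $t\ne0$ define the circular average
$$M_N^z(B,t)=\frac1N\sum_{\zeta^N=1}B^{z+\zeta t}.$$
Apply (6) to $M_N^h(B,t)-M_N^0(B,t)$, after cancelling any common terms. The last term in (6) is at most $2c/N$. Convergence of Riemann sums and dominated convergence give
$$\lim_{N\to\infty}\|M_N^h(B,t)-M_N^0(B,t)\|^2=\int|e^{i\langle\xi,h\rangle}-1|^2J_0(|t||\xi|)^2\,d\mu(\xi),\tag{7}$$
where $J_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{ix\cos\theta}d\theta$ is the Bessel function.

The right side of (7) is $o(|h|)$ as $h\to0$. To see this, divide the integrand by $|h|$ and use $|e^{i\theta}-1|^2\le\min(\theta^2,2|\theta|)$. The quotient tends to $0$ pointwise. It is also at most $2|\xi|J_0(|t||\xi|)^2$, which is bounded because $J_0(x)=O(x^{-1/2})$. So dominated convergence applies.

Now fix a colour class $A$. Let $B_j$ be the set of centres of the circles of radius $|t_j|$ that miss $A$, and put
$$F_N^z=\sum_{j=1}^nM_N^z(B_j,t_j).$$
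If $g(z)\in A$, then no point $g(z+\zeta t_j)$ lies in $B_j$, so $F_N^z(g)=0$. If $g(z)\notin A$, apply $(*)$ to the image of $\mathcal B$ under $w\mapsto g(z+\zeta w)$. For each $\zeta$ it gives some $j$ with $g(z+\zeta t_j)\in B_j$, so $F_N^z(g)\ge1$. Consequently
$$|A^h-A^0|\le|F_N^h-F_N^0|\qquad\text{everywhere on }G.$$
Take seminorms, use the triangle inequality, and let $N\to\infty$. The estimate for (7) yields
$$\rho(h):=\mathbb E|A^h-A^0|=\|A^h-A^0\|^2=o(|h|).$$
By invariance, $\mathbb E|A^{z+h}-A^z|=\rho(h)$ for all $z$. Telescoping gives $\rho(h)\le k\rho(h/k)$, which tends to $0$ as $k\to\infty$. Thus $\rho$ is identically zero.

Let $P$ be a finite planar set. Summing over the finitely many colour classes, the function
$$\sum_A\sum_{p,q\in P}|A^p-A^q|$$
has mean zero. Its values are nonnegative integers, so it vanishes at some $g\in G$. Then $g(P)$ is monochromatic. ∎

**Lemma 8.** If $\mathcal B$ is as in Theorem 3, a finite colouring satisfying $(*)$ has a monochromatic circle.

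*Proof.* First let $d=2$, with common radius $r$. By Lemma 7, after composing the colouring with an isometry we may assume that $t_1,\dots,t_n$ are blue. If $|w|=r$, the $j$th circle of $\mathcal B+w$ has centre $t_j+w$ and passes through $t_j$. By $(*)$, $w$ is blue. So the circle $|w|=r$ is blue.

Now let $d\ge3$. A line through $0$ that is orthogonal to none of the $t_j$ passes through the inside of every sphere. So does a sufficiently close parallel line $\ell$ with $0\notin\ell$. Choose $p_j\in\ell$ on the $j$th sphere.

The plane $\Pi$ containing $\ell$ and $0$ cuts $\mathcal B$ in a bouquet of circles. Isometries of $\Pi$ extend to $\mathbb R^d$, so $(*)$ holds in $\Pi$ for this planar bouquet. By Lemma 7, we may assume that $p_1,\dots,p_n$ are blue.

If an isometry fixes $\ell$ pointwise, the image of the $j$th sphere still contains $p_j$. By $(*)$, the isometry sends $0$ to a blue point. These images of $0$ form a sphere of dimension $d-2\ge1$, which contains a circle. ∎

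The last step resembles the argument for pencils of lines in [FHP].

**Lemma 9.** A colouring that satisfies $(*)$ and has a monochromatic circle is constant.

*Proof.* Let $\gamma$ be a blue circle and let $p\in\gamma$. Place $\mathcal B$ with its marked point at $p$, rotated so that none of its spheres is tangent to $\gamma$ at $p$. Then $\gamma$ has points strictly inside and strictly outside each sphere. This persists under small translations of the bouquet, so every translated sphere still meets $\gamma$. By $(*)$, a neighbourhood of $p$ is blue.

If the colouring is not constant, there is a largest blue open ball $D$ centred at $p$. Let $q\in\partial D$. Place $\mathcal B$ with its marked point at $q$, rotated so that no sphere is tangent to $\partial D$ at $q$. Every sphere then meets the open ball $D$, and this persists under small translations. So a neighbourhood of $q$ is blue. By compactness of $\partial D$, a larger concentric ball is blue, a contradiction. ∎

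Lemmas 8 and 9 prove Theorem 3.

## 7. What remains open

The general characterisation problem of [FHP] is not completely solved here. For $|S|\ge4$, two cases remain:

- non-enclosing sets $T$ in dimension at least two that have no algebraic image under $\mathcal G$;
- split enclosing sets $T$ with $0\notin\operatorname{conv}T$.

Planar bouquets with unequal radii lie outside the original conjecture. For these, Lemma 7 gives a bold copy in every finite colouring that has no monochromatic congruent copy of some finite set. This includes every colouring with no monochromatic unit distance. I do not know whether non-constancy alone suffices.
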